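\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\h}{\mathfrak{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\supp}{\mathrm{supp}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{A short proof of the Mazorchuk--Zhao theorem on weight Virasoro modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mazorchuk and Zhao proved that if one weight space of a simple weight
Virasoro module is infinite-dimensional, then so is every weight space in the
same coset of the weight lattice. We give a short proof which uses only the
commutation relations and needs no case-by-case analysis. It applies to all
finitely generated weight modules supported on one coset.
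\end{abstract}

\section{Description of the results}\label{s1}

Let $\Bbbk$ be an algebraically closed field of characteristic zero. We write
$\V$ for the {\em Virasoro algebra} over $\Bbbk$, that is, the Lie algebra
with basis $\{c\}\cup\{e_i:i\in\Z\}$ in which $c$ is central and
\begin{displaymath}
[e_i,e_j]=(j-i)e_{i+j}+\delta_{i,-j}\frac{i^3-i}{12}c.
\end{displaymath}
A $\V$-module $M$ is a {\em weight module} if $\h=\Bbbk e_0+\Bbbk c$ acts on
it diagonalizably. Its {\em weight spaces} are
$M_\lambda=\{v\in M:e_0v=\lambda v\}$, and its {\em support} is
$\supp(M)=\{\lambda\in\Bbbk:M_\lambda\neq0\}$. Since
$e_iM_\lambda\subset M_{\lambda+i}$, the support of a simple weight module lies
in a single coset of $\Z$. A weight module with $\dim M_\lambda<\infty$ for all
$\lambda$ is a {\em Harish-Chandra module}. For the classification of the
simple ones see Mathieu \cite{M} and Martin and Piard \cite{MP}.

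Xu \cite[Problem~3.3]{X} asked whether a simple weight module with a
one-dimensional weight space must be a Harish-Chandra module. Mazorchuk
\cite[Conjecture~1]{Ma} conjectured, more generally, that a simple weight
module cannot have both finite- and infinite-dimensional weight spaces in one
coset. Both problems were settled by the following result of Mazorchuk and
Zhao \cite[Theorem~1]{MZ}.

\begin{theorem}\label{tmain}
If $M$ is a simple weight $\V$-module and $\dim M_\lambda=\infty$ for some
$\lambda\in\Bbbk$, then $\dim M_{\lambda+k}=\infty$ for all $k\in\Z$, and
$\supp(M)=\lambda+\Z$.
\end{theorem}

Analogues were later obtained for several related algebras, see
\cite{SS,LS,LGZ,ZX}, but for $\V$ itself we know of no proof other than the
original one. In this paper we give a simpler proof. It establishes the
following stronger statement, in which $M$ need not be simple and $M_\mu$ may
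be zero.

\begin{theorem}\label{tfg}
Let $M$ be a finitely generated weight $\V$-module with
$\supp(M)\subset\mu+\Z$. If $\dim M_\mu<\infty$, then $M$ is a Harish-Chandra
module.
\end{theorem}

The proof in \cite{MZ} has four stages. It shows that a counterexample has only
one finite-dimensional weight space $M_\mu$ in its coset, deduces from a cubic
equation that $\mu\in\{-1,0,1\}$, excludes $\mu=\pm1$ by a repeated search for
highest and lowest weight vectors, and finally treats $\mu=0$
(Lemmas~3, 5, 6 and~7 there, in the numbering of the arXiv version). Our
proof does without the first three stages and replaces the last one by an
argument which settles all $\mu$ at once.

Several ingredients come from \cite{MZ}. One is the idea of discarding
operators which factor through $M_\mu$. The relation of degree five from which
we start also underlies \cite[Lemma~4]{MZ}. The element $2e_2-e_1^2$, its
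product with $e_{-2}$, and a submodule of the form $U_-x\oplus U_+y$ all appear
in the proof of \cite[Lemma~7]{MZ}. There are two new points. First, we apply
the relation of degree five to $M_{\mu-2}$, where only two of its terms
survive. Second, we replace the carefully chosen vectors $x$ and $y$ by a
finite-dimensional subspace, which absorbs all error terms and may contain any
prescribed weight vector. As a result we never have to show that some vector is
non-zero or that some space is infinite-dimensional.

Section~\ref{s2} contains the proofs of both theorems and relies on no outside
results. Section~\ref{s3} records their consequences.

\section{Proof of Theorems~\ref{tmain} and~\ref{tfg}}\label{s2}

The plan is as follows. We consider subspaces which are stable under those of
the operators $e_{\pm1},e_{\pm2}$ that point towards the weight $\mu$. The only
obstacle to keeping such a subspace finite-dimensional is that $e_2$ and
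$e_{-2}$ jump back and forth between $M_{\mu-1}$ and $M_{\mu+1}$.
Lemma~\ref{l1} controls these jumps, Lemma~\ref{l2} constructs a
finite-dimensional stable subspace, and Lemma~\ref{l3} shows that it generates
a Harish-Chandra module.

\vspace{2mm}
Let $M$ and $\mu$ be as in Theorem~\ref{tfg}. Then $M$ is a finite sum of
submodules generated by $\h$-eigenvectors, and it suffices to treat each of
them. So we assume that $M=U(\V)v$ for an $\h$-eigenvector $v$. In particular,
$c$ acts on $M$ by a scalar $\zeta$. Twisting $M$ by the automorphism
$e_i\mapsto-e_{-i}$, $c\mapsto-c$ of $\V$ changes the sign of all weights, so
we may also assume that $\mu\neq1$.

For $a,b\in U(\V)$ we write ``$a\equiv b$ on $M_\nu$'' if
$\dim(a-b)M_\nu<\infty$. Such a congruence may be multiplied on the left by
any element of $U(\V)$. It may also be multiplied on the right by $e_i$, which
gives a congruence on $M_{\nu-i}$. Since $\dim M_\mu<\infty$, a monomial is
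congruent to $0$ on $M_\nu$ whenever one of its right factors maps $M_\nu$ to
$M_\mu$. We underline such factors.

\begin{lemma}\label{l1}
Put $T=e_{-2}e_2$ and $\tau=\zeta/2-\mu-1$. Then $T^2\equiv\tau T$ on
$M_{\mu-1}$.
\end{lemma}

\begin{proof}
We have $[e_1,[e_1,[e_1,e_2]]]=6e_5=6[e_2,[e_1,e_2]]$. Expanding both sides
and letting them act on $M_{\mu-2}$ gives
\begin{displaymath}
e_1^3\underline{e_2}-3e_1^2e_2e_1+3e_1e_2\underline{e_1^2}
-e_2e_1\underline{e_1^2}
=12e_2e_1\underline{e_2}-6e_2^2e_1-6e_1e_2\underline{e_2}.
\end{displaymath}
Hence $(2e_2-e_1^2)e_2e_1\equiv0$ on $M_{\mu-2}$. Multiply this on the right by
$e_{-1}$. On $M_{\mu-1}$ we have
$e_1e_{-1}=e_{-1}\underline{e_1}-2e_0\equiv-2(\mu-1)$, a non-zero scalar, so
\begin{equation}\label{eq1}
(2e_2-e_1^2)e_2\equiv0\quad\text{on }M_{\mu-1}.
\end{equation}
On $M_{\mu+1}$ the commutation relations give
\begin{align*}
e_{-2}e_2&=e_2e_{-2}+4(\mu+1)-\zeta/2,\\
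e_{-2}e_1^2&=e_1\underline{e_{-2}e_1}+3e_1\underline{e_{-1}}+6e_0
\equiv6(\mu+1),
\end{align*}
whence $e_{-2}(2e_2-e_1^2)\equiv2(e_2e_{-2}-\tau)$ on $M_{\mu+1}$. Together with
\eqref{eq1} this yields
\begin{displaymath}
2(T^2-\tau T)=2e_{-2}(e_2e_{-2}-\tau)e_2\equiv
e_{-2}^2(2e_2-e_1^2)e_2\equiv0\quad\text{on }M_{\mu-1}.\qedhere
\end{displaymath}
\end{proof}

We call $e_1,e_2$ the {\em positive letters} and $e_{-1},e_{-2}$ the
{\em negative letters}. A letter $e_i$ is {\em inward} at the weight $\mu+k$ if
$ik\leq0$. For a subspace $W\subset M$ we put $W_\nu=W\cap M_\nu$. We say that
$W$ is {\em stable} if it is spanned by weight vectors and, for every $k\in\Z$,
\begin{equation}\label{eq2}
e_iW_{\mu+k}\subset W\quad\text{for all letters $e_i$ inward at $\mu+k$}.
\end{equation}

\begin{lemma}\label{l2}
The vector $v$ lies in a finite-dimensional stable subspace.
\end{lemma}

\begin{proof}
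Start with $\Bbbk v+M_\mu+\sum_{i=\pm1,\pm2}e_iM_\mu$ and enlarge it by
repeatedly applying inward letters to its vectors of weight $\mu+k$ with
$|k|\geq2$. Each such application decreases $|k|$, so the process terminates.
The result is a finite-dimensional space $V$ which is spanned by weight vectors
and satisfies \eqref{eq2} for all $k\neq\pm1$. Now put
\begin{displaymath}
Y=V_{\mu-1}+e_{-2}V_{\mu+1}+(T^2-\tau T)M_{\mu-1},\qquad X=Y+TY.
\end{displaymath}
By Lemma~\ref{l1}, $X$ is a finite-dimensional subspace of $M_{\mu-1}$. Since
$T^2Y\subset TY+Y$, we have $TX\subset X$.

The space $W=V+X+e_2X$ differs from $V$ only at the weights $\mu\pm1$, where
$W_{\mu-1}=X$ and $W_{\mu+1}=V_{\mu+1}+e_2X$. It is stable because
\begin{displaymath}
e_{\mp1}W_{\mu\pm1}\subset M_\mu\subset W,\qquad e_2W_{\mu-1}\subset W,\qquad
e_{-2}W_{\mu+1}\subset Y+TX\subset W.\qedhere
\end{displaymath}
\end{proof}

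Write $U_+$ for the span of all words in the positive letters and $U_-$ for the
span of all words in the negative letters, the empty word included.

\begin{lemma}\label{l3}
If $W$ is stable, then $U(\V)W=U_+W+U_-W$.
\end{lemma}

\begin{proof}
Let $F_n$ be the span of the vectors $aw$, where $a$ is a word of at most $n$
letters and $w\in W$ is a weight vector. The letters generate $\V$, so
$U(\V)W=\bigcup_nF_n$. We prove $F_n\subset U_+W+U_-W$ by induction on $n$, the
case $n=0$ being clear.

Consider $aw$ with $a$ of length $n$. If all letters of $a$ have the same sign,
there is nothing to prove. Suppose that both signs occur. The commutator of a
positive and a negative letter lies in $\Bbbk e_{-1}+\h+\Bbbk e_1$, and $\h$
acts on weight vectors by scalars. Hence interchanging two adjacent letters of
opposite signs changes $aw$ only by an element of $F_{n-1}$. By such
interchanges we can bring a letter of either sign to the right end of $a$. Choose
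the sign so that this letter $e_i$ is inward at the weight of $w$. Then
$e_iw\in W$, and so $aw\in F_{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tfg}]
By Lemmas~\ref{l2} and~\ref{l3}, $M=U_+W+U_-W$ for a finite-dimensional space
$W$ spanned by weight vectors. Only finitely many words in letters of one sign
shift weights by a given amount. Thus every weight space of $M$ is
finite-dimensional.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tmain}]
A simple module is cyclic, and $\supp(M)\subset\lambda+\Z$. If
$\dim M_{\lambda+k}<\infty$ for some $k\in\Z$, then Theorem~\ref{tfg} with
$\mu=\lambda+k$ gives $\dim M_\lambda<\infty$, contrary to the hypothesis. So
all the spaces $M_{\lambda+k}$ are infinite-dimensional, and in particular
non-zero.
\end{proof}

\section{Corollaries from Theorems~\ref{tmain} and~\ref{tfg}}\label{s3}

We first recover the classification given in \cite[Corollary~2]{MZ}, which
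contains the answer to Xu's question.

\begin{corollary}\label{c1}
A simple weight $\V$-module with a non-zero finite-dimensional weight space is
a Harish-Chandra module. It is therefore a highest weight module, a lowest
weight module, or a module of the intermediate series.
\end{corollary}

\begin{proof}
If $0<\dim M_\mu<\infty$, then $\supp(M)\subset\mu+\Z$ and Theorem~\ref{tfg}
applies. The second assertion is Mathieu's theorem \cite[Theorem~1]{M} that
every simple Harish-Chandra $\V$-module is of one of these three types.
\end{proof}

Theorem~\ref{tfg} fails without finite generation, as an infinite direct sum of
copies of one highest weight module shows. For arbitrary modules it takes the
following form.

\begin{corollary}\label{c2}
A weight $\V$-module $M$ with $\supp(M)\subset\mu+\Z$ and $\dim M_\mu<\infty$
is the union of its Harish-Chandra submodules.
\end{corollary}

\begin{proof}
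Apply Theorem~\ref{tfg} to each cyclic submodule of $M$.
\end{proof}

\end{document}
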